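# Beyond weakly almost-Fuchsian surfaces: sharp, uniform and higher-dimensional perturbation theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen, Schlenker and Seppi proved that a closed minimal surface with principal curvatures in $[-1,1]$ in a hyperbolic 3-manifold can be perturbed to have principal curvatures in $(-1,1)$. We remove minimality and determine exactly which real-analytic surfaces admit such a perturbation: the holonomy must be quasi-Fuchsian, and every complex length $\ell+i\theta$ must satisfy $|\theta|<\ell$. The perturbation always exists for elliptic Weingarten surfaces of genus at least two, for analytic surfaces in closed hyperbolic 3-manifolds, and for minimal hypersurfaces in closed hyperbolic 4-manifolds. For complete minimal surfaces we prove a sharp version whose constants do not depend on the topology and which allows principal curvatures larger than 1.

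## 1. Introduction

Throughout, $\Sigma$ is a connected orientable smooth hypersurface of dimension $n\ge2$, immersed with unit normal $\nu$ in a hyperbolic manifold $M$, which need not be complete. We write $B$ for the shape operator, $|B|$ for the largest absolute value of a principal curvature, and $\rho$ for the holonomy of $\pi_1\Sigma$. The normal graph $p\mapsto\exp_p(f(p)\nu(p))$ is denoted by $\Sigma_f$.

Call a closed $\Sigma$ with $|B|\le1$ **improvable** if there is a smooth $f$ such that $\Sigma_{tf}$ has principal curvatures in $(-1,1)$ for all small $t>0$. If $\Sigma$ is embedded, so are these hypersurfaces.

### Previous results

Uhlenbeck [U] initiated the study of closed minimal surfaces with $|B|\le 1$. Huang and Lowe [HL] proved that their holonomy is geometrically finite. The strongest perturbation result I know is the following.

**Theorem (Nguyen–Schlenker–Seppi [NSS]).** *A closed embedded minimal surface with $|B|\le1$ in a hyperbolic 3-manifold is improvable.*

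Without minimality this fails, by Rubinstein's examples with accidental parabolics [Ru].

A surface group representation is **nearly Fuchsian** if it has an equivariant immersion into $\mathbb H^3$ with $|B|<1$. Davalo [D] showed that, in large genus, some quasi-Fuchsian representations are not nearly Fuchsian. Wang [W] related a large ratio of rotation angle to translation length to non-uniqueness of minimal surfaces.

### New results

Let $Z_\pm$ be the set where $\pm1$ is a principal curvature, and let $Z_0=Z_+\cap Z_-$.

A unit-speed geodesic $c$ of $\Sigma$ is **critical** if $Bc'$ is a parallel unit field along $c$. A critical geodesic is **horocyclic** if $Bc'=\pm c'$, and **twisted** otherwise. Geodesic segments have positive length and include their endpoints. For hypersurfaces that are only smooth we use the condition

$$\text{no horocyclic geodesic segment meets } Z_0. \tag{$*$}$$

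Suppose that a loxodromic $\gamma$ preserves a Jordan curve in $\partial\mathbb H^3$ and each of its two sides. Conjugate $\gamma$ so that it has repelling fixed point $0$ and attracting fixed point $\infty$. Its **complex length** is the constant
$$\ell(\gamma)+i\theta(\gamma)=\log(\gamma z)-\log z,$$
computed with a branch of the logarithm on either side. Section 5 shows that the two sides agree. Thus $\theta$ is a real number, not a class modulo $2\pi$.

**Theorem A (sharp criterion).** *Let $\Sigma$ be a closed surface of genus at least two with $|B|\le1$. Assume that $\Sigma$ is real analytic or satisfies $(*)$. The following are equivalent.*

1. *$\Sigma$ is improvable.*
2. *$\rho$ is nearly Fuchsian.*
3. *$\rho$ is quasi-Fuchsian, and $|\theta(\gamma)|<\ell(\gamma)$ for every nontrivial $\gamma$ in its image.*
4. *$\Sigma$ has no complete horocyclic geodesic and no closed critical geodesic.*

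**Theorem B.** *A closed hypersurface with $|B|\le1$ is improvable in each of the following cases.*

- *(a) $n=2$, the genus is at least two, and the principal curvatures satisfy an elliptic Weingarten equation $W(\lambda_1,\lambda_2)=0$. This means that $W$ is smooth and symmetric, with $\partial_1W,\partial_2W>0$.*
- *(b) $n=2$, $M$ is closed, and $\Sigma$ is analytic or satisfies $(*)$.*
- *(c) $n=3$, $M$ is closed, and $\Sigma$ is minimal.*
- *(d) $n$ is arbitrary, $M$ is closed, and either $Z_0=\emptyset$, or $\Sigma$ is analytic and $\dim Z_0\le1$.*

Part (a) covers all constant mean curvatures, and $W=\lambda_1+\lambda_2$ gives the theorem of [NSS]. Part (d) covers, in closed manifolds of every dimension, minimal hypersurfaces with $\operatorname{tr}B^2\le n/(n-1)$. This bound implies $|B|\le 1$, and it forces $Z_0=\emptyset$ when $n\ge3$. For $n=2$ it is the hypothesis of [NSS].

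Next we drop compactness. For $0<\delta<1$ consider the condition

$$\text{every geodesic segment of length }1/\delta\text{ contains a point where }|B|\le1-\delta. \tag{$H_\delta$}$$

Let $C_b^\infty$ denote the bounded smooth functions whose covariant derivatives of each order are bounded.

**Theorem C (uniform version).** *Let $\Sigma$ be a complete minimal surface in a complete hyperbolic 3-manifold.*

1. *For each $\delta$ there is $\varepsilon>0$, depending only on $\delta$, with the following property. If $\Sigma$ satisfies $(H_\delta)$ and $|B|\le1+\varepsilon$, then there is $f\in C_b^\infty$ with $\|f\|_{C^2}\le\delta$ such that $\Sigma_f$ has $|B|\le1-\varepsilon$.*
2. *Conversely, if $\Sigma$ has $|B|\le1$ and some $\Sigma_f$ with $f\in C_b^\infty$ has $\sup|B|<1$, then $\Sigma$ satisfies $(H_\delta)$ for some $\delta$.*
3. *If $\Sigma$ has $|B|\le1$ and finite area, then it satisfies $(H_\delta)$ for some $\delta$.*

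Parts 1 and 3 again recover [NSS], and extend it to surfaces with cusps. The necessity statements in Theorems A and C rest on the following inequality.

**Theorem D (twist inequality).** *Let $\Lambda$ be the asymptotic boundary of a complete surface in $\mathbb H^3$ with $|B|\le k<1$. If a loxodromic $\gamma$ preserves $\Lambda$ and each of its sides, then $|\theta(\gamma)|\le k\,\ell(\gamma)$. The constant $k$ is optimal.*

I do not settle general minimal hypersurfaces with $n\ge4$, or smooth surfaces violating $(*)$.

The use of normal variations, and of Cauchy uniqueness along a geodesic, comes from [NSS]. Instead of constructing the variation, we classify the measures that obstruct it. This duality is analogous to the one between motions and stresses of tensegrity frameworks [RW].

## 2. Geometry of the bound $|B|\le1$

In Sections 2–6, $\Sigma$ is complete and $|B|\le1$. By the Gauss equation, the universal cover $\widetilde\Sigma$ is a Hadamard manifold. Develop it by $x:\widetilde\Sigma\to\mathbb H^{n+1}\subset\mathbb R^{n+1,1}$. For a unit tangent vector $v$ put $\kappa(v)=\langle Bv,v\rangle$. Then
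$$d\nu=-B,\qquad \operatorname{Hess}x(v,v)=x+\kappa(v)\nu .$$
The null vectors $\xi_\pm=x\pm\nu$ satisfy $d\xi_\pm=1\mp B$. Their projective classes are the two Gauss maps. Put $E_\pm=\ker(1\mp B)$.

By the Codazzi equation, $h=\nabla B$ is a symmetric 3-tensor. Since $1\mp B\ge0$, differentiating $\langle(1\mp B)v,v\rangle$ at a zero gives
$$h(v,v,\cdot)=0\qquad\text{for }v\in E_+\text{ and for }v\in E_-. \tag{1}$$

For surfaces, the next lemma is essentially in [FV, §3].

**Lemma 1.** *Let $\eta=\xi_+(p)$ and $u_\eta=-\langle x,\eta\rangle$. Then $\min u_\eta=1$. The set $\xi_+^{-1}(\eta)$ is closed and convex, and every geodesic segment in it is horocyclic. The same holds for $\xi_-$. In particular, each null ray contains at most one point of $\xi_+(\widetilde\Sigma)\cup\xi_-(\widetilde\Sigma)$.*

*Proof.* The vector $x+\kappa\nu$ is future causal, so $u_\eta$ is convex. It has a critical point at $p$, with value 1. On its convex minimum set, $\eta$ is orthogonal to the tangent space, so $\eta=x\pm\nu$ there. By connectedness the sign is $+$. Hence the minimum set is $\xi_+^{-1}(\eta)$. Along a segment in it, $(1-B)c'=d\xi_+(c')=0$. The last assertion follows from $\min u_\eta=1$. ∎

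**Critical geodesics are helices.** Let $c$ be critical and $T=c'$. Then $\kappa=\kappa(T)$ is constant, and $|BT|=1$ forces $T\in E_+\oplus E_-$.

If $c$ is horocyclic, then $x''$ is a constant null vector, so $x\circ c$ is a horocycle.

If $c$ is twisted, it lies in $Z_0$. Moreover $BT=\kappa T+\tau N$, where $N\perp T$ is a parallel unit field and $\tau=\sqrt{1-\kappa^2}>0$. Therefore
$$x'=T,\qquad T'=x+\kappa\nu,\qquad \nu'=-\kappa T-\tau N,\qquad N'=\tau\nu. \tag{2}$$
So the frame $(x,T,\nu,N)$ moves by a one-parameter group $e^{sA}$ of isometries of its span. The characteristic polynomial of $A$ is
$$X^4-(1-\kappa^2-\tau^2)X^2-\tau^2=X^4-\tau^2 .$$
Hence
$$A\text{ has eigenvalues }\pm\sqrt\tau,\ \pm i\sqrt\tau. \tag{3}$$
For $n=2$, the group acts at infinity, in a suitable coordinate, by $z\mapsto e^{(1\pm i)\sqrt\tau s}z$. Also for $n=2$, equations (2) hold along horocyclic geodesics, with $\tau=0$.

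**Lemma 2.** *If $n=2$, then $\nabla B=0$ on $Z_0$, and $Z_0$ is locally contained in a smooth embedded arc.*

*Proof.* At $p\in Z_0$ the tangent plane is $E_+\oplus E_-$, so (1) and the symmetry of $h$ give $h=0$.

The principal curvatures $\lambda_1>\lambda_2$ are smooth near $p$. Let $e_1,e_2$ be unit eigenvectors. Since $h(p)=0$, the Codazzi and Ricci identities give, at $p$,
$$\big|\operatorname{Hess}\lambda_1(e_2,e_2)-\operatorname{Hess}\lambda_2(e_1,e_1)\big|=|K|(\lambda_1-\lambda_2)=4,$$
where $K=-2$ is the Gauss curvature. So one of the functions $e_2\lambda_1$, $e_1\lambda_2$ has nonzero differential at $p$. Both vanish on $Z_0$, where the $\lambda_i$ are extremal. ∎

## 3. Stresses

Along $\Sigma_{tf}$ the fundamental forms vary by $\dot{\mathrm I}=-2f\,\mathrm{II}$ and $\dot{\mathrm{II}}=\operatorname{Hess}f-f(\mathrm I+\mathrm{III})$; see [NSS, §2.2]. For a unit vector $v$ of $\Sigma$, the normal curvature $\kappa_t(v)=\mathrm{II}_t(v,v)/\mathrm I_t(v,v)$ therefore satisfies
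$$\kappa_t^2=\kappa^2+2t\,Lf+O(t^2), \tag{4}$$
where
$$Lf(v)=\kappa(v)\Big(\operatorname{Hess}f(v,v)+f\,\big(2\kappa(v)^2-1-|Bv|^2\big)\Big).$$
This expansion does not require $|B|\le 1$. Its error is controlled by bounds on $B$, $\nabla B$ and $\|f\|_{C^2}$.

Let $\mathcal K$ be the set of unit vectors in $E_+\cup E_-$, that is, those with $\kappa^2=1$. On $\mathcal K$ we have $Lf(v)=\kappa(v)\operatorname{Hess}f(v,v)$.

A **stress** on an open set $U$ is a nonnegative Radon measure $\mu$ on $\mathcal K|_U$ such that $\int Lf\,d\mu=0$ for all $f\in C_c^\infty(U)$. By its **support** we mean the support of its projection to $U$. Stresses restrict to open subsets and lift to coverings.

The support has no isolated point $p$. Indeed, a function supported near $p$ with $\operatorname{Hess}f=\mathrm{II}$ at $p$ has $Lf=1$ on $\mathcal K|_p$.

**Lemma 3.** *Suppose that a relatively compact open set $U$ carries no nonzero stress. For every compact $D\subset U$ and $b>0$, there is $f\in C^\infty_c(U)$ with $Lf<b$ on $\mathcal K$ and $Lf<-1$ on $\mathcal K|_D$. In particular, a closed $\Sigma$ with no nonzero stress is improvable.*

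*Proof.* Take $\chi\in C_c(U,[0,1])$ equal to 1 on $D$, and put $w=b-(1+b)\chi$. If no such $f$ exists, the subspace $L(C_c^\infty(U))$ of $C(\mathcal K|_{\overline U})$ misses the open convex set $\{g<w\}$.

By the Hahn–Banach and Riesz theorems, some nonzero measure $\mu$ annihilates the subspace and is negative on this set. Then $\mu\ge0$ and $\int w\,d\mu\le0$, so $\int\chi\,d\mu>0$. Thus $\mu$ restricts to a nonzero stress on $U$, a contradiction.

For the last assertion take $U=D=\Sigma$. Then $Lf<-1$ on a neighbourhood of $\mathcal K$, and outside that neighbourhood $\kappa^2$ is bounded away from 1. Apply (4). ∎

**Lemma 4.** *Suppose that $\Sigma$ is closed, satisfies $(*)$, and has no complete horocyclic geodesic. Then every stress on $\Sigma$ is supported in $Z_0$.*

*Proof.* Lift the stress to $\widetilde\Sigma$. By symmetry it suffices to consider $p\in Z_+\setminus Z_0$. Put $\eta=\xi_+(p)$ and $C=\xi_+^{-1}(\eta)$.

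The set $C$ is compact. Otherwise, by Lemma 1, it contains a horocyclic ray, and compactness of $\Sigma$ gives a complete horocyclic geodesic as a limit. Also $C\cap Z_-=\emptyset$. This is clear if $C=\{p\}$; otherwise every point of $C$ lies on a horocyclic segment in $Z_+$, and $(*)$ applies.

Choose a relatively compact open neighbourhood $U$ of $C$ disjoint from $Z_-$. Choose a smooth $\phi\ge0$ on $\mathbb R^{n+1,1}$ with $\phi(\eta)=1$ that vanishes near the compact set $\xi_+(\partial U)$. Then $\chi=\phi\circ\xi_+|_U$ has compact support in $U$.

For $v\in E_+$ we have $d\xi_+(v)=0$ and, by (1),
$$\operatorname{Hess}\xi_+(v,v)=-(\nabla_vB)v+\operatorname{Hess}x\big(v,(1-B)v\big)=0.$$
Hence $d\chi(v)=0$ and $\operatorname{Hess}\chi(v,v)=0$.

Fix $P\in\mathbb H^{n+1}$ and take $f=-\chi\langle x,P\rangle$. On $\mathcal K|_U$ we get $Lf=-\chi\langle\xi_+,P\rangle\ge0$, with strict inequality over a neighbourhood of $p$. So $p$ is not in the support. ∎

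**Lemma 5.** *Suppose that a nonzero stress on a tubular neighbourhood of an embedded open arc $c$ is supported in $c$. Then its support is all of $c$, and in a suitable parameter $t$,*
$$\dot c=e^{at}P_+-e^{-at}P_- , \tag{5}$$
*where $a$ is constant and $P_\pm\in E_\pm$ are parallel along $c$. Moreover:*

- *(i) An embedded circle that is open in the support of a stress is a closed critical geodesic.*
- *(ii) If $\Sigma$ is analytic, then $c$ extends to all $t\in\mathbb R$ with the same description (5). If $a=0$, it is a complete critical geodesic. If $a\ne0$, it has an end of infinite length along which its geodesic curvature tends to $0$ and $|\kappa(\dot c/|\dot c|)|\to1$.*

*Proof.* Let $s$ be arclength and $T=dc/ds$. Push the measure $\kappa(v)\,v\otimes v\,d\mu$ forward to a tensor-valued measure $\sigma$ on $c$. Its density with respect to the projection of $\mu$ is $\sigma_+-\sigma_-$, where $\sigma_\pm\ge0$ have images in $E_\pm$ and $\operatorname{tr}(\sigma_++\sigma_-)=1$. Since $E_+\perp E_-$, these are the positive and negative parts of the density. The stress condition reads $\int\langle\operatorname{Hess}f,d\sigma\rangle=0$.

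*Step 1: an equation along $c$.* Use Fermi coordinates $(s,y)$ with normal frame $N_i$, and cut off test functions away from $y=0$. Testing with $\phi(s)y_iy_j$ shows that the normal–normal part of $\sigma$ vanishes. Thus
$$\sigma=\tfrac12(T\otimes X+X\otimes T)$$
for a vector-valued measure $X$, and $\int\langle\nabla_T\nabla f,dX\rangle=0$.

For $f=\phi(s)+\sum\psi_i(s)y_i$, the gradient along $c$ is $\phi'T+\sum\psi_iN_i$. Hence, as distributions,
$$\nabla_TX=aT$$
for a constant $a$. So $X$ is a smooth vector field times $ds$. We denote this field by $X$ too.

*Step 2: the sign condition.* Where $X\ne0$, the images of the positive and negative parts of $T\otimes X+X\otimes T$ are spanned by $T+X/|X|$ and $T-X/|X|$ respectively. Thus $T\pm X/|X|\in E_\pm$ almost everywhere on this set, and hence everywhere on it. Equivalently,
$$BT=X/|X|,\qquad BX=|X|T.$$

The field $X$ has no zero. If $a=0$, it is parallel and nonzero. If $a\neq0$, then $X/|X|$ would jump between $T$ and $-T$ at a zero, whereas $BT$ is continuous. This proves the statement about the support.

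*Step 3: integration.* Put $dt=ds/|X|$. Then
$$\dot c=BX,\qquad\nabla_tX=aBX. \tag{6}$$
Let $X_\pm=\frac12(X\pm BX)\in E_\pm$. By (1) and the symmetry of $h$,
$$h(\dot c,X,\cdot)=h(X_+-X_-,X_++X_-,\cdot)=0.$$
Therefore $\nabla_t(BX)=aB^2X=aX$, and so $\nabla_tX_\pm=\pm aX_\pm$. This gives $X_\pm=e^{\pm at}P_\pm$ and (5). If $a=0$, then $\dot c$ and $B\dot c$ are parallel and have equal length, so $c$ is a critical geodesic.

On a circle, $|X|^2=e^{2at}|P_+|^2+e^{-2at}|P_-|^2$ is periodic, so $a=0$. This proves (i).

For (ii), system (6) is an analytic ODE on $T\Sigma$. Its solutions exist for all time, because $|X|$ grows at most exponentially and $\Sigma$ is complete. The identities $BX_\pm=\pm X_\pm$ and $\nabla_tX_\pm=\pm aX_\pm$ persist by analyticity. If $a\ne0$, take the end at which a nonzero term of (5) grows. The assertions about this end follow directly from (5). ∎

## 4. A sufficient condition

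**Proposition 6.** *Let $\Sigma$ be closed, with no complete horocyclic geodesic and no closed critical geodesic. Then $\Sigma$ is improvable in each of the following cases:*

- *$Z_0=\emptyset$;*
- *$n=2$, and $\Sigma$ is analytic or satisfies $(*)$;*
- *$\Sigma$ is analytic and $\dim Z_0\le1$.*

*Proof.* On an analytic $\Sigma$, a horocyclic segment extends to a complete horocyclic geodesic. So $(*)$ holds in all three cases. By Lemmas 3 and 4, it suffices to exclude a nonzero stress supported in $Z_0$. This settles the first case.

If $n=2$, Lemmas 2 and 5 show that the support is a compact 1-manifold without boundary. Lemma 5(i) then gives a closed critical geodesic, a contradiction.

In the third case, $Z_0$ is a compact analytic set of dimension at most one. It has finite length and is a 1-dimensional submanifold outside a finite set. The support has no isolated point, so Lemma 5(ii) applies near some point of it.

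If $a\ne0$, longer and longer pieces of the curve subconverge to a complete horocyclic geodesic, which is excluded. If $a=0$, we get a complete critical geodesic. It is twisted, so it lies in $Z_0$. As $Z_0$ has finite length, the geodesic passes through some regular point of $Z_0$ at least three times. Two of these passages have the same velocity, so the geodesic is closed. This is also excluded. ∎

## 5. Proofs of Theorems D and A

We use the following results of Epstein [E]. A complete immersed surface in $\mathbb H^3$ with $\sup|B|<1$ is a quasi-isometrically embedded disc. Its asymptotic boundary is a Jordan curve $\Lambda$, and its Gauss maps are diffeomorphisms onto the two components $\Omega_\pm$ of the complement of $\Lambda$.

### Proof of Theorem D

Work in the upper half-space, with $\gamma$ fixing $0,\infty\in\Lambda$. Consider
$$\mathcal P=\{(z,w)\in\overline{\Omega}_+\times\overline{\Omega}_-:\ z,w\neq\infty,\ z\ne w\}.$$
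By the Schoenflies theorem, $\mathcal P$ is homeomorphic to the corresponding set for two half-planes, which is star-shaped about $(i,-i)$. So $F=\log(z-w)$ has a continuous branch on $\mathcal P$.

The difference $F(\gamma z,\gamma w)-F(z,w)$ is constant. Setting $w=0$ or $z=0$ shows that it equals the complex length $\ell+i\theta$ computed on either side. Thus $\operatorname{Im}F-(\theta/\ell)\operatorname{Re}F$ is $\gamma$-invariant. It is therefore bounded on each set
$$\mathcal P_C=\{(z,w)\in\mathcal P:\ |z|+|w|\le C|z-w|\},$$
since this set is compact modulo $\gamma$.

Fix $k'>k$. It suffices to find a path in some $\mathcal P_C$, parametrized by $r\ge0$, along which
$$\operatorname{Re}F=r+O(1),\qquad|\operatorname{Im}F|\le k'r+O(1). \tag{7}$$

*The differential of $F$.* Let $z(p),w(p)$ be the Gauss maps. The normal geodesic at $p$ is the semicircle from $w$ to $z$. Let $s$ be the signed distance from $x(p)$ to its top.

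The parallel surface at this fixed distance has the same Gauss maps, and its differential is $\cosh s-\sinh s\,B$. Its tangent plane at the top has an orthonormal basis consisting of the upward vertical vector and the horizontal vector in direction $i(z-w)$. Identify these vectors with $1,i\in\mathbb C$. In this basis write its shape operator as
$$S=\begin{pmatrix}\alpha&\beta\\ \beta&q\end{pmatrix}.$$
The eigenvalues of $S$ are $\tanh(m_j-s)$, where $m_j=\operatorname{artanh}\lambda_j$.

For $X$ in this tangent plane,
$$dz(X)=\tfrac{z-w}2\,(X-SX),\qquad dw(X)=-\tfrac{z-w}2\,\overline{(X+SX)}. \tag{8}$$
For $S=0$ this is immediate: at the point $(0,y,t)$ of the vertical plane, $z=t+iy$ and $w=-t+iy$. The general case follows from $d\xi_\pm=1\mp S$. For real $y$, (8) gives
$$dF(1+iy)=1-i(\beta+yq). \tag{9}$$

*Choice of a direction.* If $q=0$, then $|\beta|\le k$. Indeed, when $\beta\neq0$,
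$$\beta^2=-\det S=\tanh a\,\tanh b$$
with $a,b>0$ and $a+b=|m_1-m_2|\le2\operatorname{artanh}k$. Concavity of $\tanh$ bounds this product by $k^2$.

The symmetric matrices with eigenvalues $\tanh(m_j-s)$, where $|m_j|\le\operatorname{artanh}k$ and $s\in[-\infty,\infty]$, form a compact set. So there is $q_0>0$ such that $|q|\le q_0$ implies $|\beta|\le k'$. Put
$$y=-\frac{\beta q}{q^2+k'q_0^2}.$$
This is a bounded smooth function of $p$. Since $|\beta|\le 1$, we have
$$|\beta+yq|=\frac{|\beta|\,k'q_0^2}{q^2+k'q_0^2}\le k'$$
both when $|q|\le q_0$ and when $|q|\geq q_0$.

*The path.* Let $V(p)$ be the tangent vector to the original surface that corresponds to $1+iy$. The field $V$ is smooth. It is bounded, because $\cosh s-k|\sinh s|\ge1-k$, so its flow is complete.

Along a forward orbit, (9) gives (7), and $|z-w|$ is a constant multiple of $e^r$. By (8), $|\dot z|+|\dot w|=O(e^r)$. Hence $|z|+|w|=O(e^r)$, and the path stays in some $\mathcal P_C$. This proves $|\theta|\le k'\ell$. Now let $k'\to k$.

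*Sharpness.* The helicoid
$$(s,r)\mapsto(\cosh r\cosh s,\ \cosh r\sinh s,\ \sinh r\cos ks,\ \sinh r\sin ks) \tag{10}$$
has principal curvatures $\pm k/(\cosh^2r+k^2\sinh^2r)$. It is invariant under screw motions with $|\theta|=k\ell$. ∎

### Proof of Theorem A

The implication 1⇒2 is immediate. The implication 2⇒3 follows from Epstein's results and Theorem D. The implication 4⇒1 is Proposition 6.

Assume 3. Then $x$ is a quasi-isometric embedding, so no complete geodesic of $\widetilde\Sigma$ maps to a horocycle.

Also, $x(\widetilde\Sigma)$ is at finite Hausdorff distance from the convex hull of the limit set $\Lambda$. Hence $\inf u_\eta=0$ whenever $[\eta]\in\Lambda$. By Lemma 1, the Gauss maps avoid $\Lambda$.

Suppose that there is a closed twisted critical geodesic, of length $s_0$. Its holonomy is $e^{s_0A}$, with $A$ as in (2). Its Gauss image is a spiral $s\mapsto e^{(1\pm i)\sqrt\tau s}z_0$ lying on one side of $\Lambda$. So its complex length is $(1\pm i)\sqrt\tau s_0$, contradicting 3. This proves 3⇒4. ∎

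## 6. Proof of Theorem B

### Weingarten surfaces

**Lemma 7.** *Let $\Sigma$ be a complete elliptic Weingarten surface with $|B|\le1$ that contains a critical segment $c$. Then the group $e^{sA}$ of (2) preserves $x(\widetilde\Sigma)$. Moreover, one of the following holds:*

- *the principal curvatures are constant;*
- *the Killing fields of $\widetilde\Sigma$ preserving $B$ are the constant multiples of one nowhere vanishing field, which has a complete geodesic as an orbit.*

*Proof.* The function $\phi=\langle Ax,\nu\rangle$ solves the linearized Weingarten equation
$$DW_B\big(\operatorname{Hess}\phi+\phi(B^2-1)\big)=0,$$
which is elliptic with smooth coefficients. Along $c$, equations (2) give $\phi=\langle T,\nu\rangle=0$ and
$$d\phi(N)=\langle AN,\nu\rangle-\langle T,BN\rangle=\tau-\tau=0.$$
The equation then forces $\phi$ to vanish to infinite order along $c$. By Aronszajn's unique continuation theorem [A], $\phi\equiv0$.

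So $A$ induces a Killing field $Y$ on the complete surface $\widetilde\Sigma$, and $Y$ preserves $B$. Its orbit containing $c$ is a complete geodesic, which is unbounded. Hence $Y$ has no zero.

Let $\mathfrak k$ be the Lie algebra of Killing fields preserving $B$, and suppose $\dim\mathfrak k\ge2$. We claim that evaluation $\mathfrak k\to T_p\widetilde\Sigma$ is onto for every $p$. This is clear if it is injective. Otherwise some nonzero $Y'\in\mathfrak k$ is an infinitesimal rotation at $p$, and then $Y(p)$ and $[Y',Y](p)$ are independent. The claim implies that the principal curvatures are constant. ∎

*Proof of B(a).* Both alternatives of Lemma 7 force a closed $\Sigma$ to have Euler characteristic zero. The second gives a line field on $\Sigma$. The first gives a line field too, unless $B=\pm1$, in which case $\Sigma$ is flat. So $\Sigma$ has no critical segment, and Proposition 6 applies. ∎

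### Closed ambient manifolds

**Proposition 8.** *If $M$ and $\Sigma$ are closed, then $\Sigma$ has no complete horocyclic geodesic and no closed critical geodesic.*

*Proof.* Passing to finite covers, write $M=\Gamma\backslash\mathbb H^{n+1}$, where $\Gamma$ is a torsion-free cocompact lattice in $G=SO_0(n+1,1)$. We use four known results.

- Since $n+1\ge3$, local rigidity implies that $\Gamma$ is conjugate to a group of matrices with algebraic entries [Rag, Chs. VI–VII].
- If $\alpha\ne0,1$ is algebraic, every value of $\alpha^i$ is transcendental (Gelfond–Schneider; see [B]).
- If $U\subset G$ is a unipotent one-parameter subgroup, the closure of $\Gamma gU$ is $\Gamma gH$, where $H\supset U$ is a closed connected subgroup in which $g^{-1}\Gamma g\cap H$ is a lattice [Rat].
- A connected Lie subgroup of $G$ with no fixed point in $\mathbb H^{n+1}\cup\partial\mathbb H^{n+1}$ preserves a totally geodesic $\mathbb H^m$, $m\ge2$, on which it induces all of $SO_0(m,1)$ [CG, §4.4].

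By (3), the holonomy of a closed twisted critical geodesic has eigenvalues $e^\ell$ and $e^{i\ell}$ for some $\ell>0$. Both are algebraic, contradicting the Gelfond–Schneider theorem.

Now suppose that complete horocyclic geodesics exist. View $\Gamma\backslash G$ as the oriented frame bundle of $M$, the frame of $g$ being $(ge_0,ge_1,\dots)$ with base point $ge_0$. Consider the frames that begin with $(x,v,\kappa(v)\nu)$, where $v$ is tangent to a complete horocyclic geodesic.

These frames form a nonempty compact set. It is invariant under the unipotent group $U$ that fixes $\eta_0=e_0+e_2$ and $e_3,\dots,e_{n+1}$, and moves $e_0$ in the direction $e_1$. So it contains an orbit $\Gamma gH$ as above. Consequently
$$gH\eta_0\subset\Gamma\cdot\big(\xi_+(\widetilde\Sigma)\cup\xi_-(\widetilde\Sigma)\big).$$
By Lemma 1, the right side meets each null ray in a countable set. We reach a contradiction by showing that $H\eta_0\supset\mathbb R_{>0}\eta_0$.

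Suppose first that $H$ has a fixed point in the closed ball. This point must be $[\eta_0]$, the only fixed point of $U$. As $H$ is noncompact, its lattice is infinite, so $H$ contains a loxodromic element. The character by which $H$ scales $\eta_0$ is therefore nontrivial. Since $H$ is connected, its image is $\mathbb R_{>0}$.

Otherwise $H$ induces $SO_0(m,1)$ on an invariant $\mathbb H^m$. Orbits of $U$ converge to $[\eta_0]$, so $[\eta_0]\in\partial\mathbb H^m$. Again $H$ scales $\eta_0$ by every positive factor. ∎

Propositions 6 and 8 prove B(b) and B(d). Minimal hypersurfaces are analytic, so B(c) follows from B(d) and the next lemma.

**Lemma 9.** *If $n=3$ and $\Sigma$ is closed and minimal with $|B|\le1$, then $\dim Z_0\le1$.*

*Proof.* Otherwise $Z_0$ contains an analytic surface $S$. Near $S$ the principal curvatures are simple and analytic. Label them so that $(\lambda_1,\lambda_2,\lambda_3)=(1,-1,0)$ on $S$. Since $\lambda_1$ and $\lambda_2$ are extremal there, both $\lambda_3=-\lambda_1-\lambda_2$ and $d\lambda_3$ vanish on $S$.

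*Step 1: $\det B\equiv0$.* Simons' identity $\Delta B=-(3+\operatorname{tr}B^2)B$ gives, in an eigenframe,
$$\Delta\lambda_3=-(3+\operatorname{tr}B^2)\lambda_3+2\sum_{j=1}^2\sum_{k=1}^3\frac{h_{3jk}^2}{\lambda_3-\lambda_j}.$$
We have $h_{33k}=e_k\lambda_3$ and $h_{311}+h_{322}=-e_3\lambda_3$. Also
$$\frac1{\lambda_3-\lambda_1}+\frac1{\lambda_3-\lambda_2}=\frac{3\lambda_3}{(\lambda_3-\lambda_1)(\lambda_3-\lambda_2)}.$$
It follows that, locally near $S$,
$$|\Delta\lambda_3|\le C\big(|\lambda_3|+|\nabla\lambda_3|\big).$$
If $\lambda_3\not\equiv0$, write $\lambda_3=r^mg$, where $r$ is the signed distance to $S$, $m\ge2$ and $g|_S\not\equiv0$. Near a point of $S$ with $g\neq0$, the left side is comparable to $|r|^{m-2}$ and the right side is $O(|r|^{m-1})$. This is impossible. So $\lambda_3\equiv0$, and by analyticity $\det B\equiv0$ on $\Sigma$.

*Step 2: a contradiction.* We use the classical relative nullity equations. On the nonempty open set $O=\{B\ne0\}$ the principal curvatures are $\lambda,-\lambda,0$, with $\lambda>0$. Pass to a double cover of $O$ if necessary, and choose a unit field $e$ spanning $\ker B$. Put $Q=\nabla e$.

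The Codazzi equation gives $\nabla_eB=-BQ$, so $BQ$ is symmetric and trace-free. Hence $\nabla_ee=0$, and $Q$ acts on $e^\perp\cong\mathbb C$ as multiplication by a complex number $q$. Planes containing $e$ have curvature $-1$, so along the orbits of $e$,
$$q'=1-q^2,\qquad\lambda'=-\lambda\operatorname{Re}q,\qquad\operatorname{div}e=2\operatorname{Re}q.$$
Thus the flow preserves the finite measure $\lambda^2\,d\mathrm{vol}$, and
$$\lambda(t)=\frac{\lambda(0)}{|\cosh t+q(0)\sinh t|}.$$
In particular $\lambda$ cannot reach zero in finite time, so the flow is complete on $O$. Since $\lambda\le1$, we have $q(0)\ne-1$. Therefore $\lambda(t)\to0$ as $t\to+\infty$ on every orbit. This contradicts Poincaré recurrence. ∎

## 7. Proof of Theorem C

Let $\mathcal M$ be the space of complete simply connected minimal immersions in $\mathbb H^3$ with $|B|\le2$, with a chosen unit normal, base point and orthonormal frame, up to congruence. Their Gauss curvature lies in $[-5,-1]$. Normal coordinates identify each element with a pair $(g,B)$ on $\mathbb R^2$.

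Interior elliptic estimates bound each $\nabla^jB$ uniformly on $\mathcal M$. So $\mathcal M$ is compact in the $C^\infty_{\rm loc}$ topology. Let $\mathcal M_\delta$ be the compact subset defined by $|B|\le1$ and $(H_\delta)$. Write $D_r$ for the open disc of radius $r$ in $\mathbb R^2$.

### Part 1

*Step 1: no local stresses.* No open subset of an element of $\mathcal M_\delta$ carries a nonzero stress. Indeed, minimality gives $Z_+=Z_-=Z_0$. By Lemmas 2 and 5(ii), a nonzero stress would give a curve of infinite length in $Z_0$ whose geodesic curvature tends to zero. Far along this curve, pieces of length $1/\delta$ are arbitrarily close to geodesic segments. Since $|B|$ is Lipschitz, this contradicts $(H_\delta)$.

*Step 2: finitely many local functions.* Let $A_0$ be the area of a disc of radius 2 in curvature $-5$. For each $m\in\mathcal M_\delta$, Lemma 3 gives $f_m\in C_c^\infty(D_2)$ such that, on $\mathcal K$,
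$$Lf_m<-1\ \text{ over }\overline D_1,\qquad Lf_m<1/A_0\ \text{ over }\overline D_2. \tag{11}$$
By compactness of the unit tangent bundle over $\overline D_2$, there are $b_m>0$ and a neighbourhood $\mathcal N_m$ of $m$ in $\mathcal M$ with the following property. For every surface in $\mathcal N_m$, (11) holds at all unit vectors with $\kappa^2\ge1-b_m$.

Cover $\mathcal M_\delta$ by finitely many $\mathcal N_m$, and let $b$ be the least of their constants $b_m$. By compactness of $\mathcal M$, there is $\varepsilon_0\in(0,1)$ such that these neighbourhoods cover all elements satisfying $(H_\delta)$ and $|B|\le1+\varepsilon_0$.

*Step 3: averaging.* Let $\Sigma$ satisfy $(H_\delta)$ and $|B|\le1+\varepsilon$, with $\varepsilon\le\varepsilon_0$. Choose a Borel frame field on $\Sigma$. For each point choose, measurably, one of the finitely many $\mathcal N_m$ that contains the corresponding framed universal cover. Lift these choices to $\widetilde\Sigma$.

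For $p\in\widetilde\Sigma$, let $f_p$ be the chosen function $f_m$, read in normal coordinates at $p$. Define
$$f=\int_{\widetilde\Sigma}f_p\;d\mathrm{area}(p).$$
The function $f$ is invariant under deck transformations. Its derivatives of each order are bounded in terms of $\delta$ and the order.

Discs of radius 1 have area at least $\pi$, and discs of radius 2 have area at most $A_0$. So wherever $\kappa^2\ge1-b$, (11) gives $Lf\le-\pi+1<-2$. By (4), for small $t>0$,
$$\kappa_t^2\le\max\big\{(1+\varepsilon)^2-4t+Ct^2,\ \ 1-b+Ct\big\},$$
where $C$ depends only on $\delta$.

Choose $t=t(\delta)$ so small that $\|tf\|_{C^2}\le\delta$ and the right side is less than 1 when $\varepsilon=0$. Then choose $\varepsilon=\varepsilon(\delta)>0$ so that it is at most $(1-\varepsilon)^2$. The function $tf$ has the required properties.

### Part 2

Suppose that $(H_\delta)$ fails for every $\delta$. Base $\widetilde\Sigma$ at the midpoints of violating segments, let $\delta\to0$, and pass to a subsequential limit of the surface together with $f$. We obtain a complete minimal immersion $x_\infty$ with $|B|\le1$ and with a complete geodesic in $Z_0$. By Lemma 2 this geodesic is critical.

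The graph of the limit function has $\sup|B|<1$, and it lies at bounded distance from $x_\infty$. Its metric
$$|(\cosh f-\sinh f\,B)\,\cdot\,|^2+df^2$$
is bi-Lipschitz to that of $x_\infty$. By Epstein's results, both immersions are quasi-isometric embeddings, and they have the same Jordan curve $\Lambda$ as asymptotic boundary.

The critical geodesic is therefore not horocyclic. By Lemma 7, $\Lambda$ is invariant under a group $z\mapsto e^{(1\pm i)s}z$. This group is connected, so it preserves both sides of $\Lambda$, and its nontrivial elements have $|\theta|=\ell$. This contradicts Theorem D applied to the graph.

### Part 3

The curvature of $\Sigma$ lies in $[-2,-1]$. By the Ahlfors–Yau Schwarz lemma [Y], its metric is bi-Lipschitz to the conformal Poincaré metric, which therefore has finite area. So $\Sigma$ is a closed Riemann surface with finitely many punctures.

The second fundamental form is the real part of a holomorphic quadratic differential. This differential is integrable, so it has at most simple poles. Hence $|B|\to0$ at the punctures.

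If $(H_\delta)$ fails for every $\delta$, the violating segments stay in a compact set as $\delta\to0$. They subconverge to a complete geodesic in $Z_0$, which is critical by Lemma 2. Apply Lemma 7.

The principal curvatures cannot be constant, because $Z_0$ has empty interior by Lemma 2. So $\pi_1\Sigma$ normalizes a one-parameter group of translations along a geodesic of $\widetilde\Sigma$. This geodesic is unique, since the curvature is at most $-1$. Thus $\pi_1\Sigma$ acts freely and properly on it, and is trivial or generated by a translation. Then $\Sigma$ has infinite area, a contradiction. ∎

## 8. The twisted obstruction occurs

We construct a smooth genus-two surface with $|B|\le1$ that has no horocyclic segment and is not improvable. Thus the second half of condition 4 in Theorem A is needed, and so is the hypothesis on $M$ in Theorem B(b).

Take the helicoid (10) with $k=1$, modulo $s\mapsto s+\ell$. Its metric is $dr^2+\cosh(2r)\,ds^2$, and $|B|=1/\cosh 2r$. The core $r=0$ is a closed twisted critical geodesic.

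Define $r_\ell>0$ by $\ell^2\cosh2r_\ell=1$. As $\ell\to0$, each collar $|r\mp r_\ell|\le\frac12$ converges smoothly, after normalization by isometries, to a collar around the horocycle of length 1 in a totally geodesic cusp. Its holonomy converges to the corresponding parabolic.

Complete each limiting collar to a compact core of a once-punctured hyperbolic torus. The commutator map of $PSL_2(\mathbb C)$ is a submersion at a pair generating a non-elementary Fuchsian group. So, for small $\ell$, the holonomy of each core has a small deformation whose boundary value is the holonomy of the corresponding helicoidal collar.

By the Ehresmann–Thurston principle, the deformed representations have equivariant immersions that are smoothly close to the totally geodesic ones. Glue these to the helicoidal annulus by a partition of unity on the collars.

For small $\ell$, the resulting closed surface has $|B|<1$ except on the core geodesic. It has no horocyclic segment, so it satisfies $(*)$. By Theorem A it is not improvable, and its holonomy is not nearly Fuchsian.
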